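# Image rotation and spherical symmetry in non-perturbative gravitational lensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frittelli, Kling and Newman expressed the evolution of the area, semiaxes ratio and orientation of a pencil of light rays in terms of the optical scalars. They found that in Schwarzschild spacetime the orientation decouples, so that images are not rotated. Here we prove a converse. A transparent, isolated lens with vacuum exterior and non-zero mass that rotates no image is conformally spherically symmetric. Nothing is assumed about its matter, time dependence or Petrov type. We give versions for background sources and for lenses that trap light, and show by triaxial examples that both conditions on the exterior are needed. We also find the local form of the purely electric spacetimes that rotate no image.

## I. Introduction

For a single thin lens, a small source $Y$ and its image $X$ are related by $Y=\mathbf AX$, where $\mathbf A$ is the identity minus the Hessian of the deflection potential [1]. This matrix is symmetric for every mass distribution. The lens therefore stretches the source along two perpendicular axes without rotating it. The symmetry is a feature of the approximation, and rotation appears when deflections at different depths are coupled [2–4].

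Frittelli, Kling and Newman [5] described distortion without this approximation, by three first-order equations for the shape of a pencil of rays. The equations for the semiaxes ratio and the orientation are coupled in general. They decouple in Schwarzschild spacetime, where the shear has constant phase along each ray. We ask which other lenses have this property.

The closest earlier work is by Tod [6], who met the local form of the condition when studying Penrose limits. He showed that it makes the Weyl spinor a real multiple of a Killing spinor, and he listed the vacuum solutions. In the presence of matter he gave examples, including algebraically general ones, but no classification. Berndt and Vanhecke [7] classified the Riemannian three-manifolds whose Jacobi operators have parallel eigenspaces, which is the local problem for the optical metric of a static lens. These local results allow many non-spherical geometries.

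We show that the vacuum field around an isolated lens removes this freedom. If exterior observers see no rotation, the lens is conformally spherically symmetric wherever the sources are placed (Theorem 2). The proof uses the angular momentum with which a ray finally escapes. The absence of rotation forces this quantity to be linear on the light cone of each source, so that it defines conformal Killing fields inside the matter. No field equations are used there.

Section II summarizes the formalism. Section III solves the local problem for purely electric Weyl tensors, without any symmetry assumption, and supplies a step needed later. Section IV treats isolated lenses. All metrics are smooth.

## II. Summary of image distortion and rotation

The signature is $(+---)$, and we write $\langle X,Y\rangle=-g(X,Y)$. Along a ray with affine parameter $s$ and tangent $\ell$, choose a parallel orthonormal basis of the screen $\ell^\perp/\ell$. Connecting vectors obey $\ddot Y=-\mathbf QY$. The tidal matrix $\mathbf Q$ is symmetric, with trace part given by $\Phi_{00}$ and trace-free part given by $\Psi_0$. The Jacobi matrix is defined by

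$$\partial_s^2\mathbf D(s,t)=-\mathbf Q(s)\mathbf D(s,t),\qquad \mathbf D(t,t)=0,\qquad \partial_s\mathbf D(t,t)=\mathbf 1. \tag{1}$$

It satisfies the reciprocity law $\mathbf D(t,s)=-\mathbf D(s,t)^T$ [1,8].

In terms of the convergence $\rho$ and shear $\sigma$, the equations of [5] for the area $\mathcal A$, semiaxes ratio $\mathcal R$ and orientation $\delta$ are

$$\dot{\mathcal A}=-2\rho\mathcal A,\qquad \dot{\mathcal R}=-2\mathcal R\,\mathrm{Re}(\sigma e^{-2i\delta}),\qquad \dot\delta=-\frac{\mathcal R^2+1}{\mathcal R^2-1}\,\mathrm{Im}(\sigma e^{-2i\delta}). \tag{2}$$

To relate them to rotation, let $\mathbf D$ act on a complex screen coordinate as $X\mapsto aX+b\bar X$. The rotation angle is $\psi=\arg a$, and $\dot a=-\rho a-\sigma\bar b$. Consider a pencil that is circular at its vertex, before the first caustic. It has $2\delta=\arg(ab)$ and $|b/a|=(\mathcal R-1)/(\mathcal R+1)$, so

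$$\dot\psi=\frac{(\mathcal R-1)^2}{\mathcal R^2+1}\,\dot\delta. \tag{3}$$

Rotation thus accumulates exactly when the orientation of this pencil turns (compare [8]).

We call an image **unrotated** if $a$ is real, that is, if $\mathbf D$ is symmetric. This definition also makes sense at and beyond caustics. It is conformally invariant, because a rescaling of $g$ multiplies $\mathbf D$ by a scalar.

If $\mathbf Q$ is diagonal in a parallel basis along a ray, then so is $\mathbf D$. No image is rotated, $\sigma$ is real, and $\delta=0$ solves Eq. (2).

Conversely, suppose that $\mathbf D(s,t)$ is symmetric for all $s,t$ in a short interval. Its derivatives $-\mathbf Q(s)\mathbf D$, $-\mathbf D\mathbf Q(t)$ and $\mathbf Q(s)\mathbf D\mathbf Q(t)$ are then symmetric. The first two show that $\mathbf D$ commutes with $\mathbf Q(s)$ and $\mathbf Q(t)$. The third then gives $\mathbf D[\mathbf Q(s),\mathbf Q(t)]=0$. Since $\mathbf D$ is invertible for small $s-t\neq0$, the tidal matrices commute, and

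$$\mathrm{Im}(\bar\Psi_0\dot\Psi_0)=0. \tag{4}$$

A valence-four Killing spinor $\chi_{ABCD}$ is a symmetric spinor whose component $\chi_0$ along the parallel tangent spinor is constant on every ray. We use three facts from Proposition 1 of [6] and its proof. They hold locally, where the Weyl spinor is non-zero and of constant type.

* **(T1)** Equation (4) holds on all rays if and only if $\Psi_{ABCD}=f\chi_{ABCD}$, with $f$ real and $\chi$ a Killing spinor.
* **(T2)** In vacuum, Eq. (4) allows only types N and D. In type D, $\Psi_2$ has constant phase, and $\chi$ is a constant multiple of the square of the Walker–Penrose Killing spinor $\kappa_{AB}$ [9]. The norm of $\kappa_{AB}$ is proportional to $|\Psi_2|^{-1/3}$.
* **(T3)** If $\chi\ne0$ is any valence-four Killing spinor, then $\Psi=f\chi$ for some complex function $f$.

## III. Purely electric lenses

In this section the Weyl tensor is non-zero, of constant Petrov type, and purely electric with respect to a unit timelike vector $u$. Let $e_1,e_2,e_3$ be an eigenframe of the electric part and put $e_0=iu$, so that $\langle e_a,e_b\rangle=\delta_{ab}$. Denote the dual frame by $\theta^a$ and the connection forms by $\omega_{ab}=\langle\nabla e_a,e_b\rangle$. The triple $(ijk)$ is always a cyclic permutation of $(123)$.

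Define skew endomorphisms $J_k^\pm$ by $e_0\mapsto\pm e_k$ and $e_i\mapsto e_j$. The two triples are complex conjugate, and each satisfies

$$J_k^2=-1,\qquad J_iJ_j=J_k,\qquad \nabla J_i=a_kJ_j-a_jJ_k,\qquad a_k^\pm=\omega_{ij}\pm\omega_{0k}. \tag{5}$$

Take the complex screen vector $m$ to be parallel along a ray, and oriented so that $\ell\wedge m=\sum v_kJ_k^+$. We drop the sign for the moment. Parallel transport gives $\dot v_i=a_k(\ell)v_j-a_j(\ell)v_k$. Since $\ell\wedge m$ annihilates $\ell$, we also have

$$v_k\,\ell=v_iJ_j\ell-v_jJ_i\ell. \tag{6}$$

A real multiple $\chi$ of the Weyl spinor has real eigenvalues $\chi_k$ with zero sum, and $\chi_0\propto\sum\chi_kv_k^2$. Put $P_k=\chi_i-\chi_j$, so that $P_1+P_2+P_3=0$. Differentiating and using Eq. (6) gives

$$\frac{d}{ds}\sum_k\chi_kv_k^2=\sum_k v_iv_j\,\big[dP_k(J_k\ell)+2P_k\,a_k(\ell)\big]. \tag{7}$$

If this vanishes for real null $\ell$, it vanishes for complex null $\ell=o\tilde o$. The $v_k$ depend on $o$ alone and satisfy $\sum v_k^2=0$. There are two spinor directions $o$ with $v_k=0$, and for these only the $k$th term survives, with $v_iv_j\neq0$. The corresponding vectors $\ell$ fill two complementary planes. Hence $\chi$ is a Killing spinor if and only if

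$$dP_k\circ J_k^\pm+2P_k\,a_k^\pm=0,\qquad k=1,2,3. \tag{8}$$

The lower sign is the complex conjugate of the upper one. Under $g\to\Omega^2g$ these equations are preserved with $P_k\to\Omega^2P_k$.

**Type D.** Here we may take $P_3=0$ and $P_1=-P_2=P$. In the metric $g/|P|$, Eq. (8) says that $a_1^\pm=a_2^\pm=0$. The reflection $J_3^+J_3^-$ is then parallel, so $g/|P|$ is locally a product of two surfaces. Conversely, every such product satisfies Eq. (8) with $P$ constant.

**Type I.** All $P_k$ are non-zero. Put $U_{0k}=U_{ij}=\frac12\log|P_k|$, with $U_{ab}=U_{ba}$. The sum and difference of the two equations (8) give

$$\omega_{ab}=(e_aU_{ab})\,\theta^b-(e_bU_{ab})\,\theta^a .$$

It follows that $\theta^a\wedge d\theta^a=0$ for each $a$. There are therefore orthogonal coordinates with $\theta^a=h_a\,dx^a$, in which Eq. (8) is equivalent to

$$\partial_b\log|h_a|=\partial_bU_{ab},\qquad a\neq b. \tag{9}$$

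The compatibility conditions are

$$\partial_b\partial_c(U_{ab}-U_{ac})=0,\qquad a,b,c\ \text{distinct}. \tag{10}$$

They determine the ratios $P_1:P_2:P_3$ from their values on the coordinate axes. To see this, take a point with $x^b,x^c\ne0$. Equation (10) gives $U_{ab}-U_{ac}$ there in terms of its values at three points with fewer non-zero coordinates. Because $\sum P_k=0$, this one ratio fixes the others, and we conclude by induction.

For arbitrary functions $\xi_a(x^a)$ with distinct values, Eq. (10) is solved by

$$P_k=\Lambda\,(\xi_0-\xi_k)(\xi_i-\xi_j), \tag{11}$$

where $\Lambda$ is any non-zero function. The ratio $P_1/P_2$ is a Möbius function of each $\xi_a$. We can therefore choose the $\xi_a$ to reproduce any data on the axes, and Eq. (11) is the general local solution. Integrating Eq. (9), and absorbing a function of $x^a$ into each $dx^a$, we find

$$g=|\Lambda|\Big[\,|\Pi_0|\,(dx^0)^2-\sum_{k=1}^3|\Pi_k|\,(dx^k)^2\Big],\qquad \Pi_a=\prod_{b\neq a}(\xi_a-\xi_b). \tag{12}$$

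The bracket is Levi-Civita's normal form for geodesically equivalent metrics [10].

Conversely, let a diagonal metric satisfy Eq. (8) with real $P_k$, not all zero. Then $\chi$ is a Killing spinor, and $\Psi=f\chi$ by (T3). The magnetic part of the Weyl tensor is proportional to $\mathrm{Im}f\,\mathrm{diag}(\chi_k)$. Its diagonal entries are curvature components with four distinct indices, which vanish in orthogonal coordinates. Thus $f$ is real and $\Psi_0$ has constant phase on each ray. Together with (T1), this proves the following.

**Theorem 1.** *Let the Weyl tensor be non-zero, purely electric and of constant Petrov type. No image is rotated along sufficiently short ray segments if and only if the metric is locally conformal to a product of two surfaces (type D) or locally of the form (12) (type I).*

Tod's static type I examples are thus special cases of Eq. (12), which in general contains four free functions of one variable.

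## IV. Generic isolated lenses

We now drop all assumptions on the Weyl tensor. By an **isolated lens** we mean a connected, time-oriented spacetime $\mathcal M$ containing a connected, simply connected, open vacuum region $E$ that is asymptotically flat with mass $M\neq0$. Precisely, $E$ contains a spacelike hypersurface $\{|y|>y_0\}\subset\mathbb R^3$ with induced metric and second fundamental form

$$h_{ij}=\Big(1+\frac{2M}{|y|}\Big)\delta_{ij}+o_3(|y|^{-1}),\qquad k_{ij}=o_2(|y|^{-2}). \tag{13}$$

The subscript on $o$ is the number of times the estimate may be differentiated.

A ray **escapes** if it has a point beyond which it stays in $E$, as do all rays with sufficiently close initial data at that point. We call that part of the ray its final portion. Escaping is an open condition. The lens is **transparent** if every ray escapes.

Let $S\supseteq E$ be a connected open set of source positions. Our hypothesis is:

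**(H)** *No source in $S$ has a rotated image for any observer in $E$.*

### A. The exterior

By (H), Eq. (4) holds throughout $E$. The Gauss–Codazzi equations and the Bianchi identity, applied to Eq. (13), show that the Weyl tensor and its first derivative agree on the hypersurface with those of Schwarzschild spacetime, up to $o(|y|^{-3})$ and $o(|y|^{-4})$.

Let $E_0$ be the component of $\{\Psi_{ABCD}\Psi^{ABCD}\neq0\}\cap E$ that contains the far part of the hypersurface. By (T2), $E_0$ is of type D and $\Psi_2$ has constant phase. The asymptotics make $\Psi_2$ real, and we define $r>0$ by $\Psi_2=-M/r^3$.

The norm of $\kappa_{AB}$ is proportional to $r$. The Killing spinor equation prolongs to a closed linear first-order system [11], so $\kappa_{AB}$ stays bounded along any curve in $E_0$ that ends at a point of $E$. Hence $\Psi_2$ cannot tend to zero along such a curve, and $E_0=E$.

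Since $P\propto r^2$, Section III gives locally $g=r^2(g_1-g_2)$, with $g_1$ and $g_2$ metrics on a Lorentzian and a Riemannian surface. Put $\phi=1/r$. The vacuum equations say that $\nabla\nabla\phi+\frac12\phi\,\mathrm{Ric}$, computed in the product metric, is pure trace. It follows that $\phi=\phi_1+\phi_2$ is a sum of functions on the two factors, and that the gradient of $\phi_2$ is a conformal Killing field of $g_2$.

The function $G=|d\phi_2|^2_{g_2}$ is constant on the timelike factors. These cut the hypersurface in asymptotically radial curves, which run to infinity. Along these curves the components of $d\phi$ are $O(|y|^{-2})$, so $G=O(r^2|y|^{-4})\to0$. Thus $G$ vanishes on an open set. A conformal Killing field that vanishes on an open set vanishes identically, and therefore $G=0$ on $E$.

The metric is now a vacuum warped product over a Lorentzian surface. By Birkhoff's theorem [12], $g_2$ has constant curvature $\epsilon$, and $g$ is locally of Schwarzschild form with $\langle dr,dr\rangle=\epsilon-2M/r$. The asymptotics give $\epsilon=1$. Hence **$E$ is locally Schwarzschild with mass $M$.**

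As $E$ is simply connected, it carries global rotational Killing fields $K_{\mathbf w}$, depending linearly on the axis $\mathbf w\in\mathbb R^3$.

### B. The light cone of a source

Define the angular momentum $\mathbf L$ of an escaping ray by $\mathbf w\cdot\mathbf L=\langle K_{\mathbf w},\ell\rangle$, evaluated on its final portion. This is a smooth function of the initial null vector, homogeneous of degree one. Our aim is to show that it is linear on the null cone at each $x\in S$.

The Wronskian $W(Y,Z)=\langle Y,\dot Z\rangle-\langle\dot Y,Z\rangle$ of two Jacobi fields is constant along a ray. By Killing's equation, a variation of rays with Jacobi field $Y$ changes the angular momentum by

$$\mathbf w\cdot\partial_Y\mathbf L=W(K_{\mathbf w},Y). \tag{14}$$

Consider a ray from $x=\gamma(t)$ with $\mathbf L\neq0$. On its final portion, let $e_\perp$ be the unit normal to the orbital plane and let $e_\parallel$ complete the screen basis. This basis is parallel, and we transport it back to $x$. On the final portion,

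$$\mathbf Q=\frac{3M|\mathbf L|^2}{r^5}\,\mathrm{diag}(1,-1).$$

By (H), the two off-diagonal entries of $\mathbf D(s,t)$ are equal there. By Eq. (1) they satisfy scalar equations with opposite, non-zero coefficients. Both must vanish, so **$\mathbf D(s,t)$ is diagonal on the final portion.** This is where $M\neq0$ enters.

Normalize the null vectors at $x$ by $|\mathbf L|=1$, and write $\mathbf n=\mathbf L$. On this section of the null cone, choose local coordinates $(p,q)$ such that $\ell_p$ and $\ell_q$ point along $e_\perp$ and $e_\parallel$ modulo $\ell$. Subscripts denote derivatives. The coordinates can be chosen to depend smoothly on $x$. The corresponding Jacobi fields $Y_p$ and $Y_q$ vanish at $x$. On the final portion they point along $e_\perp$ and $e_\parallel$ modulo $\ell$.

For $\mathbf w\perp\mathbf n$, the field $K_{\mathbf w}$ is a multiple of $e_\perp$ along the final portion. Hence $W(K_{\mathbf w},Y_q)=0$, and Eq. (14) gives

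$$\mathbf n_q=0. \tag{15}$$

Because the ray is not radial, these same fields $K_{\mathbf w}$ span the two-dimensional space of Jacobi fields along $e_\perp$. On the final portion we therefore have

$$Y_p=K_{\mathbf w}+(\alpha+\beta s)\ell,\qquad \mathbf w\perp\mathbf n,\quad\mathbf w\neq0,$$

with constants $\alpha,\beta$. This variation gives $\mathbf n_p=\mathbf w\times\mathbf n+\beta\mathbf n$. Since $|\mathbf n|=1$, we find $\beta=0$, $\mathbf n_p\neq0$ and $\mathbf w=\mathbf n\times\mathbf n_p$.

Now displace $x$ along a vector $X$ at fixed $(p,q)$, and call the resulting Jacobi field $Y_X$. The varied geodesics are null, so $W(Y_X,\ell)=0$. Evaluating $W(Y_X,Y_p)$ at $x$ and on the final portion gives

$$\langle X,\ell_p\rangle=-(\mathbf n\times\mathbf n_p)\cdot\partial_X\mathbf n. \tag{16}$$

Equation (15) holds at all nearby sources, so the right side does not depend on $q$. As $X$ is arbitrary, we obtain the central identity

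$$\ell_{pq}=0,\qquad\text{that is,}\qquad \ell(p,q)=A(p)+B(q). \tag{17}$$

Differentiating $\langle\ell,\ell\rangle=0$ gives $\langle A'(p),B'(q)\rangle=0$ for all $p$ and $q$. It also gives $\langle A',\ell\rangle=0$ and $\langle A'',\ell\rangle=-\langle A',A'\rangle\neq0$. Thus $A'$ and $A''$ are independent, and likewise $B'$ and $B''$. The vectors $A'(p)$ and $B'(q)$ span mutually orthogonal subspaces, each of dimension at least two. These subspaces must be a plane $V$ and its orthogonal plane $V^\perp$. In particular, $V=\mathrm{span}(\ell_p,\ell_{pp})$ is locally constant on the null cone at $x$.

Suppose first that $V$ is spacelike or timelike, and split $\ell=\ell_V+\ell_{V^\perp}$. The two parts depend only on $p$ and only on $q$, respectively, and their squared lengths are opposite. These squared lengths are therefore constant. They are non-zero, since the part lying in the spacelike plane is not identically zero.

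If instead $V$ is null, let $k$ span $V\cap V^\perp$. Then $\langle k,\ell\rangle$ is constant, and it is non-zero because $\ell$ is not always parallel to $k$.

Removing the normalization, we have locally, with a constant $c>0$,

$$|\mathbf L|=c\,|\langle\ell_V,\ell_V\rangle|^{1/2}\qquad\text{or}\qquad|\mathbf L|=c\,|\langle k,\ell\rangle|. \tag{18}$$

The right side vanishes in exactly two null directions in the first case, and in exactly one in the second. We call these directions the poles.

### C. Extension of the symmetry

Let $O$ be a connected open set of escaping directions at $x$ on which $\mathbf L\not\equiv0$. On a component of $O\cap\{\mathbf L\neq0\}$, Eq. (18) holds with a fixed right side. By continuity, the boundary of this component in $O$ consists of poles. Removing two points does not disconnect $O$, so Eq. (18) holds on all of $O$.

Suppose that $O$ contains a pole $k$, as it must if $O$ is the whole sphere of directions. Parametrize the null directions by

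$$\ell=k+v+\tfrac12|v|^2\,l,\qquad \langle k,l\rangle=-1,\qquad v\perp k,l, \tag{19}$$

where the null vector $l$ is along the second pole if there is one. Then $\mathbf L$ is a smooth function of the two-vector $v$ near $v=0$. By Eq. (15), its direction $\mathbf n$ is constant along the $q$-curves, which on the section $|\mathbf L|=1$ are tangent to $V^\perp$. There are three cases.

1. **$V$ is timelike.** Then $|\mathbf L|=c|v|$ and the $q$-curves are the circles $|v|=\text{const}$. So $\mathbf L$ is even in $v$, and its differential at $v=0$ vanishes. This contradicts $|\mathbf L|=c|v|$.

2. **$V$ is null.** Then $|\mathbf L|=\frac c2|v|^2$. In suitable axes the $q$-curves are the circles $v_1/|v|^2=\text{const}$, all tangent to the $v_2$-axis at $v=0$. Along each one, $2\mathbf L/|v|^2=c\,\mathbf n$ is constant and tends to $\partial^2\mathbf L/\partial v_2^2(0)$. So $\mathbf n$ is the same on all of them. This contradicts $\mathbf n_p\neq0$.

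3. **$V$ is spacelike.** Then $v=\ell_V$, $|\mathbf L|=c|v|$, and the $q$-curves are half-lines from the origin. So $\mathbf L$ is positively homogeneous of degree one in $v$. Being differentiable at the origin, it is linear.

Only the third case occurs. Hence **$\mathbf L$ is an injective linear function of $\ell_V$** on every disc $|v|<\varepsilon$ contained in $O$.

For a transparent lens we take $O$ to be the whole sphere. Including the case in which $\mathbf L$ vanishes on the whole cone, we obtain at each $x\in S$ vectors $\hat K_{\mathbf w}$ such that

$$\mathbf w\cdot\mathbf L=\langle\hat K_{\mathbf w},\ell\rangle\qquad\text{for all null }\ell. \tag{20}$$

These vectors either all vanish or span a spacelike plane. They depend smoothly on $x$, as one sees by inserting four independent null vector fields in Eq. (20).

Since $\mathbf L$ is constant along rays, $\langle\nabla_\ell\hat K_{\mathbf w},\ell\rangle=0$ for all null $\ell$. This is the conformal Killing equation. Near the final portion of any ray, $\hat K_{\mathbf w}=K_{\mathbf w}$. A conformal Killing field is determined by its values on an open set. Therefore $\hat K_{\mathbf w}=K_{\mathbf w}$ on all of $E$, the $so(3)$ commutation relations hold on all of $S$, and the common zeros of the fields are nowhere dense.

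Away from those zeros, put $r^2=\frac12\sum_i\langle\hat K_i,\hat K_i\rangle$, where $\hat K_i$ correspond to an orthonormal basis of axes. The commutation relations show that $r^2$ changes under each $\hat K_i$ by the same factor as $g$. The $\hat K_i$ are thus Killing fields of $g/r^2$, with spacelike orbits of unit curvature. The normal form for spherical symmetry [12] gives, locally,

$$g=r^2\big(g_1-d\vartheta^2-\sin^2\!\vartheta\,d\varphi^2\big), \tag{21}$$

where $g_1$ is a Lorentzian metric on a surface and $r$ is a function on $S$.

Conversely, suppose that such fields exist on all of $\mathcal M$. A ray with $\mathbf L\neq0$ avoids their common zeros. In the product metric of Eq. (21), the normal to its orbital plane is parallel and is an eigenvector of $\mathbf Q$. Hence $\mathbf D$ is symmetric. Rays with $\mathbf L=0$ follow by continuity.

We have proved our main result.

**Theorem 2.** *Let a transparent isolated lens satisfy (H). Then its exterior is locally Schwarzschild, and the rotational Killing fields extend to conformal Killing fields on $S$. Each ray has the same angular momentum at all of its points in $S$. Outside a closed nowhere dense set of centres, the metric on $S$ is locally of the form (21).*

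*In particular, taking $S=\mathcal M$, a transparent isolated lens rotates no image if and only if it is conformally spherically symmetric in this sense.*

The word "conformally" cannot be removed, since an arbitrary rescaling of the metric inside the lens preserves (H).

### D. Background sources

Take $S=E$, so that neither sources nor observers are inside the lens. Theorem 2 then says that every ray leaves the lens with the angular momentum with which it entered.

Let $Y$ be the Jacobi field that equals $K_{\mathbf w}$ on an incoming portion of a ray. By Eq. (14) and conservation of $\mathbf L$, the outgoing portion satisfies $W(Y-K_{\mathbf w},Z)=0$ for every Jacobi field $Z$ of a null variation. Hence $Y-K_{\mathbf w}$ is a multiple of $\ell$. Rotating the incoming ray therefore rotates the outgoing ray in the same way, and leaves the travel time unchanged.

For a static lens we can combine this with a theorem of Stefanov, Uhlmann and Vasy [13]. Let $B$ be a compact Riemannian three-manifold with strictly convex boundary, carrying a strictly convex function that is constant on $\partial B$. Suppose a second metric, for which the boundary is also strictly convex, has the same lens data (exit points, exit directions and lengths of geodesics). Then the two metrics differ by a diffeomorphism that fixes $\partial B$ pointwise.

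**Corollary 1.** *Let a static, transparent isolated lens rotate no image of any source in $E$ for any observer in $E$. Suppose that the part $B$ of its optical geometry inside an exterior sphere $r=r_0>3M$ is compact and carries a strictly convex function constant on $\partial B$. Then the optical metric is spherically symmetric.*

To prove this, extend a rotation of a collar of $\partial B$ to a diffeomorphism of $B$. Optical length is travel time, so the pulled-back optical metric has the same lens data as the original. By [13], the rotation extends to an isometry of $B$. An isometry is determined by its boundary values, so these extensions form an action of $SO(3)$.

### E. Lenses that trap light

Transparency was used only to put a pole inside $O$. Without it, consider an escaping ray with $\mathbf L=0$. It belongs to an outgoing radial null hypersurface, whose focal points along the ray are isolated. Let $x\in S$ be any other point of the ray.

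The equation $\mathbf L=0$ imposes two independent conditions on a ray, namely that the angular components of $\ell$ vanish on its final portion. Since $x$ is not focal, the differential of $\mathbf L$ has rank two on the sphere of directions at $x$. By the implicit function theorem, each nearby source has a nearby escaping direction with the same properties.

Subsection C now gives Eq. (20) near $x$, for an open set of null directions. This suffices for the conformal Killing equation, which is polynomial in $\ell$. The commutation relations follow from the Poisson brackets of the components of $\mathbf L$, which are preserved along rays. Thus Eq. (21) holds near $x$.

Suppose further that $\mathcal M$ is globally hyperbolic and that $E$ includes a whole Schwarzschild region $r\geq r_0>\max(3M,0)$. Let $x$ lie outside this region and be able to signal to the tube $r=r_0$. By global hyperbolicity there is an earliest Schwarzschild time of arrival. The corresponding sphere does not meet $I^+(x)$, so the earliest signal is a ray orthogonal to that sphere. It is an outgoing radial ray, and $x$ is a limit of non-focal points on it. We obtain:

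**Corollary 2.** *Let an isolated lens be globally hyperbolic and satisfy (H) with $S=\mathcal M$, and let $E$ include a whole Schwarzschild region $r\ge r_0>\max(3M,0)$. Then the metric is locally of the form (21) on an open dense subset of the chronological past of that region.*

This covers black holes surrounded by matter.

### F. The ellipsoidal case

To illustrate the role of the exterior, we construct triaxial lenses that rotate no image. On $\mathbb R^3$, let $\xi_1\ge\xi_2\ge\xi_3$ be the eigenvalues of $C=\mathrm{diag}(c_1,c_2,c_3)+y\otimes y$, with distinct constants $c_l$. These are ellipsoidal coordinates, and $\xi_1$ labels confocal ellipsoids. Put

$$g=dt^2-h,\qquad h=\sum_k N_k\,\frac{(\xi_k-\xi_i)(\xi_k-\xi_j)}{4\prod_l(\xi_k-c_l)}\,d\xi_k^2, \tag{22}$$

where $N_2=N_3=1$, and $N_1=N(\xi_1)>0$ equals one near the focal disc. For $N\equiv1$ the metric $h$ is Euclidean. In general it is smooth on $\mathbb R^3$. Locally it belongs to a family found in [7].

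Equation (9) holds with $P_k=\xi_i-\xi_j$. The corresponding $\chi$ is built from the trace-free part of $C$, so it is smooth everywhere. By Section III and continuity, $\chi_0$ is constant and $\mathrm{Im}(\Psi_0\bar\chi_0)=0$ along entire rays. Hence no image is rotated on rays with $\chi_0\neq0$, and the remaining rays follow by continuity.

Changing $N$ leaves the intrinsic metric of each ellipsoid fixed and multiplies its second fundamental form by $N^{-1/2}$. The ellipsoids remain strictly convex, so all rays go to infinity.

By the Gauss equation, the sectional curvature of $h$ tangent to an ellipsoid is $(1-1/N)$ times the Gaussian curvature of the ellipsoid. If $N\not\equiv1$, then $h$ is flat near the origin but not everywhere, so it is not Einstein. The Weyl tensor of $g$ is then non-zero on an open set. Being proportional to $\chi$, it is of type I at generic points of that set, which is impossible for the metric (21).

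Two choices of $N$ at large $\xi_1$ are relevant:

* With $N=1$, the exterior is flat. So Theorem 2 fails for $M=0$.
* With $N=1+2M/\sqrt{\xi_1}$, the lens is asymptotically flat with mass $M$, but its exterior is not vacuum. So the vacuum hypothesis cannot be dropped.

## V. Concluding remarks

We have determined how far the decoupling of the shape equations (2), found in [5] for Schwarzschild spacetime, extends. Locally it holds for large families of non-spherical metrics, which Theorem 1 lists in the purely electric case. Among transparent isolated lenses it characterizes conformal spherical symmetry. Every other lens in this class rotates some image, although the single thin-lens approximation predicts no rotation for any of them.

Three questions remain open here. We have not completed the local classification proposed by Tod for Weyl tensors that are not purely electric. With background sources alone, we obtain symmetry of the scattering for every transparent isolated lens, but symmetry of the interior only under the hypotheses of Corollary 1. Finally, our results give no lower bound on the rotation produced by a given departure from spherical symmetry.
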